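\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Spurious Causality in Binary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A wrong causal model can report a strong effect where none exists, even if it reproduces the distribution of every single variable. Eliaz, Spiegler and Weiss found the largest such distortion for Gaussian data. For uniform binary data they solved the case of a chain and left general graphs open. We find the worst-case rate over all directed acyclic graphs on $n$ variables. For generic data with true correlation $r$, the largest estimated correlation is $1-\Theta((1-r)/\sqrt n)$, whereas chains never exceed $e^{r-1}$. The exact constant is $\sqrt{2/\pi}$ when the covariates may take many values. If the data can be tailored to the graph, the distance to one is exponentially small, and we compute the exponent.
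\end{abstract}
\maketitle

\section{Introduction}

People who cannot measure the effect of an action often piece it together from other correlations. They do so with a causal model, and a wrong model can turn accurate data into a false conclusion. A simple safeguard is to discard any model that misdescribes the distribution of an individual variable. This paper determines how much protection that safeguard offers when the variables are binary.

We work in the framework of \citet{ESW}. An analyst wants to show that an action $X_1$ has a large effect on an outcome $X_n$. Their true correlation is $r$. He selects $n-2$ covariates and a directed acyclic graph (DAG), fits the DAG to the data, and reports the correlation that the fitted model implies. The model must reproduce every variable's marginal distribution. For generic Gaussian data, \citet{ESW} prove that the most he can report is
\[
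\Big(\cos\frac{\arccos r}{n-1}\Big)^{n-1},
\]
and that the chain $1\to2\to\dots\to n$ is optimal. They then pose the same problem for uniform binary variables. There they analyze only the chain, for which the maximum is
\begin{equation}\label{eq:chain}
\Big(1-\frac{1-r}{n-1}\Big)^{n-1}<e^{r-1}.
\end{equation}
The first expression tends to one and the second does not. Whether coarse data really limit the analyst depends on what the other DAGs can do, which they leave open.

To illustrate, suppose that the analyst is paid to show that a supplement speeds recovery. In the data of Table \ref{tab:ex}, the two are independent. He finds two blood markers. Both are high for patients who took the supplement and recovered, both are low for those who did neither, and exactly one is high for everybody else.

\begin{table}[h]
\caption{A Dataset with Two Markers}\label{tab:ex}
\begin{tabular}{|cc|c|c|}
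\hline
Supplement & Recovery & Frequency & Markers\\
\hline
yes & yes & $1/4$ & both high\\
yes & no & $1/4$ & one high, chosen at random\\
no & yes & $1/4$ & one high, chosen at random\\
no & no & $1/4$ & both low\\
\hline
\end{tabular}
\end{table}

His model says that the supplement affects the pair of markers, and that the pair determines recovery. It reproduces all four marginals. It also predicts that $3/4$ of those who take the supplement recover, against $1/4$ of those who do not, a correlation of $1/2$. By \eqref{eq:chain}, no chain of four uniform binary variables reports more than $8/27$.

Theorem \ref{thm:generic} shows how far this advantage goes. For generic data, the largest estimated correlation falls short of one by an amount of order exactly $(1-r)/\sqrt n$. Binary data therefore do not stop the analyst from approaching a perfect correlation. They do slow him down: to get within $\varepsilon$ of one he needs on the order of $1/\varepsilon^2$ variables, rather than the $1/\varepsilon$ that suffice with Gaussian data. Theorem \ref{thm:sharp} traces the delay to the binary action and outcome. With covariates of any richness, the shortfall is asymptotic to $(1-r)\sqrt{2/(\pi n)}$.

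Theorem \ref{thm:all} drops genericity, so that the model has to pass the test only on the dataset at hand. The shortfall then decays exponentially, at a rate that we compute for every $r$. For $r=0$, each additional variable multiplies it by about $0.396$ in the long run.

These are results on growth rates. We do not obtain a closed form for each finite $n$. When all covariates are binary, we locate the constant in Theorem \ref{thm:generic} only between $\sqrt{2/\pi}$ and $5/\sqrt\pi$.

\subsection*{Related literature}

\citet{Spiegler16} introduced agents who fit a subjective DAG to objective data, and \citet{ABT} survey the work that followed. The closest paper is \citet{ESW}; their online appendix and working paper contain \eqref{eq:chain}, the best previous result on the binary problem that we know of. Their Gaussian proof uses a junction tree to merge several covariates into one, which reduces a perfect DAG to a chain. That step is not available here, because a merged variable is no longer binary.

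Our method comes from \citet{ET}, who study a different question: how to recover an agent's DAG from her choices. They show that the predictions of a perfect DAG pass through an ordered list of separating sets, that successive sets may overlap, and that the DAG can be rebuilt from the list. Lemmas \ref{lem:sep} and \ref{lem:build} are versions of these facts. We use the length of the list to bound the distortion, and we use the overlap to attain the bound with few variables. Proposition \ref{prop:generic} also borrows their device of a dataset in which all but a few variables are independent.

The construction draws on counterflow heat exchange. The exchange in Lemma \ref{lem:exchange} and its error rate are known; see \citet{MP} and \citet{COK}. Relatedly, \citet{CG} show that repeated conditioning can carry a random variable close to any other with the same distribution. We add that this exchange is asymptotically optimal given the number of conditioning steps, and that it can be encoded with a bounded number of new bits per step on average. Three of our tools are adapted from elsewhere. The first half of Lemma \ref{lem:lower} uses a change of variable from \citet{MM}. The second half uses a Gaussian quadrant probability as a potential, as do \citet{MN}. Lemma \ref{lem:code} uses a delay-sequence argument of the kind in \citet{Ranade}.

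\section{Model}

\subsection{Primitives}
Fix $n\ge3$ and $r\in(-1,1)$. The variables $X_1,\dots,X_n$ take values in $\{-1,1\}$. We call $X_1$ the \emph{action}, $X_n$ the \emph{outcome}, and the rest \emph{covariates}. A \emph{dataset} is a full-support distribution $p$ on $\{-1,1\}^n$ under which each $X_i$ is uniform and $\E_p[X_1X_n]=r$. The set $\D$ of datasets is an open subset of an affine space, and ``almost every'' refers to Lebesgue measure on that space. Write
\[
\delta=p(X_1\ne X_n)=\frac{1-r}{2}.
\]
Let $U$ and $Y$ be the indicators of $X_1=1$ and $X_n=1$. For a set $A$ of indices, $P_Ah=\E_p[h\mid X_A]$.

\subsection{Causal Graphs}
A DAG $R$ gives each $i$ a set of parents $R(i)\subseteq\{1,\dots,i-1\}$. Fitting $R$ to $p$ produces the distribution
\[
p_R(x)=\prod_{i=1}^n p(x_i\mid x_{R(i)}).
\]
Two nodes are \emph{adjacent} if one is a parent of the other. The DAG is \emph{perfect} if any two parents of a node are adjacent.

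\subsection{The Analyst's Problem}
Say that $R$ \emph{passes} at $p$ if every $X_i$ is uniform under $p_R$. In that case the estimated correlation is
\[
\rho(p,R)=\E_{p_R}[X_1X_n]=1-2\hat\delta,\qquad\text{where }\hat\delta=p_R(X_1\ne X_n).
\]

\begin{defn}
Let $\rho^*(p)$ be the maximum of $\rho(p,R)$ over the DAGs that pass at $p$. The \emph{generic worst case} $\rho_n(r)$ is the essential supremum of $\rho^*$ on $\D$. The \emph{tailored worst case} $\bar\rho_n(r)$ is its supremum.
\end{defn}

The first is the counterpart of the quantity in the Gaussian theorem of \citet{ESW}. The second also allows datasets at which a DAG passes by coincidence.

\begin{proposition}\label{prop:generic}
A perfect DAG passes at every dataset, and any other DAG fails at almost every dataset. Consequently, $\rho_n(r)$ is the supremum of $\rho(p,R)$ over all $p\in\D$ and all perfect $R$.
\end{proposition}

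\subsection{Running Example}
In Table \ref{tab:ex}, $n=4$ and the markers are $X_2$ and $X_3$. The analyst's DAG has $R(2)=\{1\}$, $R(3)=\{1,2\}$ and $R(4)=\{2,3\}$, so it is perfect. The pair $X_{\{2,3\}}$ reveals the action and the outcome when they agree. When they disagree, it conceals which of the two is high. The model treats the two kinds of disagreement as interchangeable, and so it reassigns half of them to agreement. Hence $\hat\delta=\delta/2$.

\subsection{Remarks on the Model}
The analyst does not falsify data. Maximizing over $p$ represents his freedom to select covariates from a large pool, with the joint distribution of action and outcome held fixed.

As in \citet{ESW}, the action comes first and the outcome last. The action has no parents, so $\rho(p,R)$ is also the model's estimate of its causal effect on the probability that $X_n=1$.

Full support ensures that $p_R$ is well defined. Our constructions, like Table \ref{tab:ex}, have some cells of probability zero. The proofs perturb them into $\D$.

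\section{Generic Datasets}

\begin{thm}\label{thm:generic}
For every $n\ge3$ and $r\in(-1,1)$,
\[
\frac25\cdot\frac{1-r}{\sqrt n}\ \le\ 1-\rho_n(r)\ \le\ 7\cdot\frac{1-r}{\sqrt n}.
\]
Moreover, every limit point of $\sqrt n\,(1-\rho_n(r))/(1-r)$ as $n\to\infty$ lies in $[\sqrt{2/\pi},\,5/\sqrt\pi]$.
\end{thm}

\subsection{Implications}
The optimality of chains is special to the Gaussian problem. Binary chains stay below $e^{r-1}$, while $\rho_n(r)\to1$ even when $r$ is close to $-1$. The DAGs that we construct give each node only $O(\log n)$ parents.

The bound also depends on $r$ differently. The Gaussian shortfall is asymptotic to $(\arccos r)^2/(2n)$. The binary shortfall is proportional to the share $\delta$ of observations that contradict the analyst's claim. A model with $n$ variables can shrink that share by a factor of order $\sqrt n$ and no more.

\subsection{Separators}
A perfect DAG makes its prediction by conditioning on one set of variables after another.

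\begin{lemma}\label{lem:sep}
If $R$ is perfect, then there are sets $A_1,\dots,A_k$, with $k=n-1$, such that for every full-support $p$ and every function $g$,
\begin{equation}\label{eq:sep}
\E_{p_R}[g(X_n)\mid X_1]=P_{\{1\}}P_{A_1}\cdots P_{A_k}\,g(X_n).
\end{equation}
\end{lemma}

We refer to the sets $A_t$ as \emph{separators}. Conversely, a list of separators can be turned into a DAG. Call $(A_0,\dots,A_{k+1})$ \emph{consecutive} if $A_0=\{1\}$, $A_{k+1}=\{n\}$, every index belongs to a nonempty run of successive sets and to no other set, and the indices are numbered in order of first appearance.

\begin{lemma}\label{lem:build}
If $(A_0,\dots,A_{k+1})$ is consecutive, then some perfect $R$ satisfies \eqref{eq:sep} for every full-support $p$ and every $g$.
\end{lemma}

Both lemmas hold for variables with any finite ranges and any marginals. In Lemma \ref{lem:build}, a variable is counted once however many separators contain it.

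Set $u_0=U$ and $u_t=P_{A_t}u_{t-1}$. Conditional expectations are self-adjoint and preserve means, so \eqref{eq:sep} gives
\begin{equation}\label{eq:u}
p_R(U=1,Y=1)=\E_p[u_kY]\qquad\text{and}\qquad\hat\delta=\E_p|u_k-Y|.
\end{equation}
The analyst thus tries to turn $U$ into $Y$ by repeated averaging. In the running example a single average moves the discordant observations to $1/2$, halfway to their targets.

\subsection{Limits on Distortion}
The next lemma allows arbitrary information at each step.

\begin{lemma}\label{lem:lower}
Let $U$ and $Y$ be $\{0,1\}$-valued variables on a finite probability space, and let $\mathcal F_1,\dots,\mathcal F_k$ be partitions of it. Put $u_0=U$, $u_t=\E[u_{t-1}\mid\mathcal F_t]$, $\delta=\Pr(U\ne Y)$ and $\hat\delta=\E|u_k-Y|$. Then
\begin{enumerate}
\item[(i)] $\hat\delta\ge\frac25\,\delta/\sqrt{k+1}$, and
\item[(ii)] $\hat\delta\ge(\sqrt{2/\pi}-\varepsilon_k)\,\delta/\sqrt k$, where $\varepsilon_k\to0$ and depends only on $k$.
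\end{enumerate}
\end{lemma}

For an intuition, note that averaging destroys variance and can never restore it. If $u_k$ is close to $Y$, then every $u_t$ is nearly $\{0,1\}$-valued. Only a mass of order $\hat\delta$ can be in transit between $0$ and $1$ at any time. To move a total mass $\delta$ in $k$ steps, observations must then travel in jumps of order $\delta/(k\hat\delta)$. These jumps destroy variance of order $\delta^2/(k\hat\delta)$, which cannot exceed $\hat\delta$.

\subsection{Construction}
Split the observations with $(U,Y)=(1,0)$ into $M$ equally likely \emph{hot units}, and those with $(U,Y)=(0,1)$ into $M$ equally likely \emph{cold units}. Hot units start with the value $1$ and cold units with $0$. In \emph{meeting} $(i,j)$, the values of hot unit $i$ and cold unit $j$ are both replaced by their average. The \emph{predecessors} of $(i,j)$ are $(i-1,j)$ and $(i,j-1)$, when these exist. A \emph{schedule} assigns each of the $M^2$ meetings to a round later than those of its predecessors. No unit then has two meetings in one round, so each round is a conditional expectation. Let
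\[
c_M=\binom{2M}{M}4^{-M}\le\frac1{\sqrt{\pi M}}.
\]

\begin{lemma}\label{lem:exchange}
After any schedule, the hot units have mean value $c_M$ and the cold units have mean value $1-c_M$.
\end{lemma}

This yields $\hat\delta=c_M\delta$, and the running example is the case $M=1$. The fastest schedule takes $2M-1$ rounds. However, naming the pairs that meet takes about $\log_2M$ bits per round. Doing so afresh in every round would give a shortfall of order $\sqrt{(\log n)/n}$. We remove the logarithm by delaying some meetings, so that successive separators can share most of their variables.

\begin{lemma}\label{lem:code}
Fix integers $b\ge3$ and $M\ge1$, and let $\Lambda\ge0$ be the least integer with $b^{3(\Lambda+1)}\ge2M$. There is a schedule with
\[
k\le\frac{2(b-1)M+b^{\Lambda+1}}{b-2}-1
\]
rounds, and there are functions $D^t_0,\dots,D^t_\Lambda$ of the unit for $t=1,\dots,k$, such that
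\begin{enumerate}
\item[(i)] $D^t_0$ takes values in $\{0,\dots,b^3-1\}$, and the others in $\{0,\dots,b^3\}$;
\item[(ii)] $D^t_\ell$ depends on $t$ only through $\lceil t/b^\ell\rceil$; and
\item[(iii)] two distinct units have the same $(D^t_0,\dots,D^t_\Lambda)$ if and only if they meet in round $t$.
\end{enumerate}
\end{lemma}

The functions are the digits of an address, and digit $\ell$ is rewritten only once in $b^\ell$ rounds. The total number of digits is therefore $O(M)$. Recording each one in a few binary covariates and applying Lemma \ref{lem:build} gives the upper bounds in Theorem \ref{thm:generic}.

\section{Richer Covariates}

One might attribute the slow rate to the coarseness of the covariates. To test this, keep the action and outcome as before, but let each covariate take $q$ values with any marginal distribution. Let $\rho_{n,q}(r)$ be the supremum of $\rho(p,R)$ over such full-support $p$ and perfect $R$, and let $\rho_{n,\infty}(r)=\sup_q\rho_{n,q}(r)$.

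\begin{thm}\label{thm:sharp}
For every $r\in(-1,1)$,
\[
\lim_{n\to\infty}\sqrt n\,\big(1-\rho_{n,\infty}(r)\big)=\sqrt{\frac2\pi}\,(1-r).
\]
Moreover, if $b\ge3$ is an integer and $q>b^3$, then every limit point of $\sqrt n\,(1-\rho_{n,q}(r))/(1-r)$ lies between $\sqrt{2/\pi}$ and $\sqrt{2b/(\pi(b-2))}$.
\end{thm}

Richer covariates can save the analyst at most a constant factor. A range of fixed size, not growing with $n$, brings him as close as desired to the optimal constant.

\section{Tailored Datasets}

An imperfect DAG can give most of its weight to combinations of causes that almost never occur together. What the data say about these combinations is nearly unconstrained, and a symmetric dataset keeps the marginals correct. This makes much larger distortions possible.

Let $\gamma\approx0.232$ be the root in $(0,1)$ of $\gamma-1-\ln\gamma=\ln2$, and define
\[
\kappa(\delta)=\begin{cases}\ln(1/\delta)&\text{if }0<\delta\le\gamma,\\[2pt]
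\ln2+\gamma(1-\delta)/\delta&\text{if }\gamma<\delta\le1.\end{cases}
\]

\begin{thm}\label{thm:all}
Fix $r\in(-1,1)$ and let $\delta=(1-r)/2$. There is a constant $C$, depending only on $r$, such that for every $n\ge3$,
\[
2e^{-\kappa(\delta)(n-1)}\ \le\ 1-\bar\rho_n(r)\ \le\ e^{-\kappa(\delta)n+C\sqrt n}.
\]
\end{thm}

There are two regimes. When discordant observations are rare, the analyst uses many copies of their indicator. His model treats the copies as independent, and predicts discordance only when all of them signal it. Each copy contributes a factor $\delta$.

When $\delta>\gamma$, that is, when $r$ is below about $0.536$, he does better by splitting the discordant observations. For each covariate, one part is set aside, and there the covariate reports a common coin toss, which contributes a factor $1/2$. In the remaining data discordance has frequency $\gamma$, and there the covariate is its indicator. For $r=0$, this gives $\kappa=\ln2+\gamma\approx0.925$.

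\section{Discussion}

The marginal test is a weak safeguard for binary data, and how weak depends on how it is applied. If a DAG must pass robustly, the shortfall is of order $n^{-1/2}$. If it must pass only on the analyst's own dataset, the shortfall is exponentially small. We close with an application and an open question.

\subsection{Narratives}
In \citet{ES}, political narratives are DAGs over binary variables, and the action and outcome need not be uniform. Our construction covers this case.

\begin{proposition}\label{prop:narr}
Let $\mu$ and $\hat\mu$ be distributions of $(U,Y)$ with the same marginals, where $\mu$ has full support. For every $n\ge3$, there are a perfect $R$ and a full-support $p$ on $\{-1,1\}^n$ such that $(U,Y)$ has distribution $\mu$ under $p$, and
\[
\big|p_R(U=1,Y=1)-\hat\mu(1,1)\big|\le4/\sqrt n.
\]
\end{proposition}

Perfect DAGs preserve marginals. For long narratives, this is the only restriction on beliefs. In particular, the highest success rate that a perfect narrative can attribute to the action $U=1$ converges to $\min\{1,\mu(Y=1)/\mu(U=1)\}$. By Theorem \ref{thm:generic}, the order $n^{-1/2}$ in the proposition cannot be improved in general.

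\subsection{The binary constant}
We do not know whether $\sqrt n\,(1-\rho_n(r))$ converges. Lemma \ref{lem:lower} ignores the restriction that each new variable carries one bit, and Lemma \ref{lem:code} is not tuned to use those bits well. Closing the gap between the two constants is left open.

\appendix
\section{Proofs omitted from the main text}

\subsection{Proofs of Lemmas \ref{lem:sep} and \ref{lem:build}}

\begin{proof}[Proof of Lemma \ref{lem:sep}]
Put $i_0=n$ and $i_{l+1}=\max R(i_l)$, stopping at the first $L$ with $R(i_L)\subseteq\{1\}$. Since $n=i_0>\dots>i_L\ge2$, we have $L\le n-2$. Perfection gives $R(i_l)\subseteq\{i_{l+1}\}\cup R(i_{l+1})$ for $l<L$.

If $h$ is a function of $X_{\{i\}\cup R(i)}$, then $\E_{p_R}[h\mid X_1,\dots,X_{i-1}]=P_{R(i)}h$. Applying this for $i=i_0,\dots,i_L$ in turn,
\[
\E_{p_R}[g(X_n)\mid X_1,\dots,X_{i_L-1}]=P_{R(i_L)}\cdots P_{R(i_0)}g(X_n).
\]
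The right side is a function of $X_1$. It therefore equals $\E_{p_R}[g(X_n)\mid X_1]$ and is unchanged by $P_{\{1\}}$. This proves \eqref{eq:sep} with $L+1\le n-1$ sets. Repeating a set changes nothing, so we may take $k=n-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:build}]
For $i\in A_t\setminus A_{t-1}$, let
\[
R(i)=A_{t-1}\cup\{j\in A_t\setminus A_{t-1}:j<i\}.
\]
By induction on $t$, any two members of $A_{t-1}\cup A_t$ are adjacent. Each parent set lies in such a union, so $R$ is perfect.

Under $p_R$, given all variables in $A_0\cup\dots\cup A_{t-1}$, the variables in $A_t\setminus A_{t-1}$ have distribution $p(\cdot\mid X_{A_{t-1}})$. The corresponding conditional expectation of a function $h$ of $X_{A_t}$ is thus $P_{A_{t-1}}h$. Iterating from $t=k+1$ down to $t=1$ gives \eqref{eq:sep}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:generic}}
Let $R$ be perfect. Then $p_R$ and $p$ agree on $X_1$. For $i>1$, apply Lemma \ref{lem:sep} to the first $i$ variables and take means. This gives $\E_{p_R}g(X_i)=\E_pg(X_i)$, so $R$ passes. (This fact is known; see \citealp{Spiegler17}.)

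Now let $i<j$ be nonadjacent parents of $m$. The map $p\mapsto\E_{p_R}X_m$ is rational on $\D$, so it suffices to find one dataset at which it is nonzero. For $0<a<(1-|r|)/2$, take
\[
p(x)=2^{-n}(1+rx_1x_n+ax_ix_j+ax_ix_jx_m),
\]
which lies in $\D$ because $j<n$. The marginal of $p$ on the first $m-1$ variables is proportional to $1+ax_ix_j$. Since $i\notin R(j)$, each of these variables is uniform given its parents. They are therefore independent and uniform under $p_R$. Moreover,
\[
\E_p[X_m\mid x_{R(m)}]=\frac{ax_ix_j+r'x_1}{1+ax_ix_j},
\]
where $r'=r$ if $m=n$ and $1\in R(n)$, and $r'=0$ otherwise. The term in $r'$ is odd in $x$ and averages to zero. Hence $\E_{p_R}X_m=-a^2/(1-a^2)\ne0$.

So for almost every $p$, the DAGs that pass are exactly the perfect ones. The maximum of $\rho(p,R)$ over perfect $R$ is continuous in $p$, so its essential supremum equals its supremum. \qed

\subsection{Proof of Lemma \ref{lem:lower}}

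\emph{Part (i).} Let $V_t=\E[u_t(1-u_t)]$. Then $V_0=0$ and $V_t-V_{t-1}=\E(u_t-u_{t-1})^2$. Also $V_k\le\hat\delta$, because $u(1-u)\le|u-Y|$ for $u\in[0,1]$. Define
\[
W(u)=\frac8\pi\int_0^u\sqrt{y(1-y)}\,dy,
\]
so that $W(0)=0$, $W(1)=1$ and $W'\le4/\pi$. The mean of $y(1-y)$ between $u$ and $v$ is $\frac12u(1-u)+\frac12v(1-v)+\frac16(u-v)^2$. Applying Cauchy--Schwarz to the integral and then to the expectation,
\[
\E|W(u_t)-W(u_{t-1})|\le\frac8\pi\sqrt{(V_t-V_{t-1})\big(\tfrac13V_{t-1}+\tfrac23V_t\big)}\le\frac8\pi\sqrt{\tfrac23(V_t^2-V_{t-1}^2)}.
\]
By Cauchy--Schwarz again, the sum over $t$ is at most $\frac8\pi\sqrt{2k/3}\,V_k$. Since $\delta=\E|W(U)-W(Y)|$ and $\E|W(u_k)-W(Y)|\le\frac4\pi\hat\delta$,
\[
\delta\le\Big(\frac8\pi\sqrt{\frac{2k}3}+\frac4\pi\Big)\hat\delta\le\sqrt{\frac{176}{3\pi^2}}\,\sqrt{k+1}\;\hat\delta\le\frac52\sqrt{k+1}\;\hat\delta.
\]

\emph{Part (ii).} Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For $s\in(0,1)$, write $\lambda=\sqrt{s/(1-s)}$ and define
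\[
\psi(s,u)=\int_0^u\big[1-2\Phi(\lambda\Phi^{-1}(y))\big]\,dy,\qquad u\in[0,1].
\]
Then $\psi(s,0)=\psi(s,1)=0$ and $|\psi_u|\le1$, so $\psi(s,u)\le\min\{u,1-u\}$. For $u\in(0,1)$ and $a=\Phi^{-1}(u)$, direct differentiation gives
\[
\psi_s=\frac{\varphi(a)\varphi(\lambda a)}{\sqrt{s(1-s)}}>0,\qquad B:=-\psi_{uu}=\frac{2\lambda\varphi(\lambda a)}{\varphi(a)}>0.
\]
Hence $\theta:=\sqrt{2\psi_sB}=2\varphi(\lambda a)/\sqrt{1-s}$. Since $1+\lambda^2=1/(1-s)$, for every $s$ we have
\[
\int_0^1\theta(s,u)\,du=\frac2{\sqrt{1-s}}\int_{\mathbb R}\varphi(\lambda a)\varphi(a)\,da=\sqrt{\frac2\pi}.
\]

Fix $\varepsilon\in(0,1/4)$ and let $I=[\varepsilon,1-\varepsilon]$. The function $\theta$ is bounded on $I\times(0,1)$. We can therefore choose $\eta>0$ and a smooth $\chi:[0,1]\to[0,1]$, supported in $[2\eta,1-2\eta]$, with $\int\theta\chi\,du\ge(1-\varepsilon)\sqrt{2/\pi}$ for all $s\in I$. Put
\[
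\omega=\frac{\theta\chi}{\int_0^1\theta\chi\,du},\qquad W(s,u)=\int_0^u\omega(s,y)\,dy,\qquad c=(1-\varepsilon)^2\sqrt{\frac2\pi}.
\]
Then $c\,\omega\le(1-\varepsilon)\theta$, $W(s,0)=0$ and $W(s,1)=1$. Let $\Delta=(1-2\varepsilon)/k$ and $s_t=\varepsilon+t\Delta$.

We claim that once $k$ exceeds a bound depending only on $\varepsilon$ and $\chi$,
\begin{equation}\label{eq:step}
c\sqrt\Delta\,|W(s_t,v)-W(s_{t-1},u)|\le\psi(s_t,v)+\psi_u(s_t,v)(u-v)-\psi(s_{t-1},u)
\end{equation}
for all $t\in\{1,\dots,k\}$ and $u,v\in[0,1]$. Let $J$ be the interval between $u$ and $v$. By Taylor's formula, the right side equals $\int_J|y-u|B(s_t,y)\,dy+\psi(s_t,u)-\psi(s_{t-1},u)$. So it suffices to show that
\begin{multline}\label{eq:suff}
\int_J\big(c\sqrt\Delta\,\omega(s_t,y)-|y-u|B(s_t,y)\big)\,dy+c\sqrt\Delta\,|W(s_t,u)-W(s_{t-1},u)|\\
\le\psi(s_t,u)-\psi(s_{t-1},u).
\end{multline}
Let $K$ be the maximum of $c\,\omega/B$ on $I\times[2\eta,1-2\eta]$. The integrand is positive only if $y\in[2\eta,1-2\eta]$ and $|y-u|\le K\sqrt\Delta$. Take $k$ so large that $K\sqrt\Delta<\eta/2$.

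If $u\notin[\eta,1-\eta]$, then the integrand is nonpositive and $W(\cdot,u)$ is constant. The right side of \eqref{eq:suff} is nonnegative, so the inequality holds.

If $u\in[\eta,1-\eta]$, substitute $|y-u|=z\sqrt\Delta$ and recall that $J$ lies on one side of $u$. By uniform continuity on $I\times[\eta/2,1-\eta/2]$, the integral is at most
\[
\Delta\int_0^K(c\,\omega-zB)^+dz+o(\Delta)\le\Delta\,\frac{c^2\omega^2}{2B}+o(\Delta)\le(1-\varepsilon)^2\Delta\,\psi_s+o(\Delta),
\]
where all functions are evaluated at $(s_t,u)$. The second term on the left of \eqref{eq:suff} is $O(\Delta^{3/2})$, and the right side is $\Delta\psi_s+o(\Delta)$. All errors are uniform, and $\psi_s$ is bounded away from zero on $I\times[\eta,1-\eta]$. This proves the claim.

Apply \eqref{eq:step} with $u=u_{t-1}$ and $v=u_t$, and take expectations. The term in $\psi_u$ vanishes, because $\psi_u(s_t,u_t)$ is $\mathcal F_t$-measurable and $u_t=\E[u_{t-1}\mid\mathcal F_t]$. Sum over $t$, using $W(s_0,U)=U$ and $\psi(s_0,U)=0$:
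\[
c\sqrt\Delta\;\E|W(s_k,u_k)-U|\le\E\psi(s_k,u_k)\le\E\min\{u_k,1-u_k\}\le\hat\delta.
\]
Also $\E|W(s_k,u_k)-Y|\le(\max\omega)\,\hat\delta$. Hence
\[
\delta\le\Big(\frac1{c\sqrt\Delta}+\max\omega\Big)\hat\delta.
\]
Letting $k\to\infty$ and then $\varepsilon\to0$ gives (ii). \qed

\subsection{Proofs of Lemmas \ref{lem:exchange} and \ref{lem:code}}

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Let $T(i,j)$ be the common value of the two units just after meeting $(i,j)$, with $T(i,0)=1$ and $T(0,j)=0$. For any schedule, $T(i,j)=\frac12[T(i,j-1)+T(i-1,j)]$. So $T(i,j)$ is the probability that a fair coin shows $j$ heads before $i$ tails.

The probability of exactly $l$ tails before the $M$th head is $w_l=\binom{M+l-1}{l}2^{-M-l}$. It satisfies $(M-l)w_l=2(l+1)w_{l+1}-2lw_l$. Therefore
\[
\sum_{i=1}^MT(i,M)=\sum_{l=0}^{M-1}(M-l)w_l=2Mw_M=Mc_M.
\]
Averaging preserves the total value $M$, which gives the claim for the cold units.
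\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:code}]
Place the units at positions $0,\dots,2M-1$, with hot unit $i$ at $M-i$ and cold unit $j$ at $M+j-1$. Two units swap positions when they meet. A meeting is \emph{ready} if it has not been held and its predecessors have. When $(i,j)$ is ready, hot unit $i$ has moved up $j-1$ times and cold unit $j$ has moved down $i-1$ times. They then occupy positions $e-1$ and $e$, where $e=M+j-i$. Call $e$ the \emph{gate} of the meeting.

\emph{The schedule.} For $\ell=1,\dots,\Lambda$, a level-$\ell$ \emph{epoch} is a run of $b^\ell$ rounds with a common value of $\lceil t/b^\ell\rceil$. In round $t$, the level-$\ell$ \emph{cell} of position $x$ has index
\[
\Big\lfloor\frac{x-b^{2\ell}\lceil t/b^\ell\rceil}{b^{3\ell}}\Big\rfloor.
\]
Gate $e$ is \emph{closed} at level $\ell$ if $e-1$ and $e$ lie in different level-$\ell$ cells, that is, if $e\equiv b^{2\ell}\lceil t/b^\ell\rceil\pmod{b^{3\ell}}$. In each round, hold every meeting that is ready at the start of the round and whose gate is not closed at any level.

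\emph{Its length.} Suppose that some meeting remains after $m$ rounds. Choose a meeting $z_{m+1}$ that is ready at the start of round $m+1$. Going backwards, define meetings $z_t$, each ready at the start of round $t$, as follows. If $z_{t+1}$ was already ready at the start of round $t$, put $z_t=z_{t+1}$; its gate was then closed in round $t$. Otherwise, a predecessor of $z_{t+1}$ was held in round $t$, and we let $z_t$ be that predecessor.

The second case lowers $i+j$ by one, so it occurs at most $2M-2$ times. To count the first case, fix $\ell$ and divide the rounds into successive stretches of $b^{2\ell}$ rounds. The gate of $z_t$ moves by at most one per round, so within a stretch it visits at most one multiple of $b^{2\ell}$. Only such multiples are ever closed at level $\ell$, and each is closed in exactly one of the $b^\ell$ epochs of the stretch. Level $\ell$ thus accounts for at most $b^\ell\lceil m/b^{2\ell}\rceil\le m/b^\ell+b^\ell$ rounds. Summing over levels,
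\[
m\le2M-2+\frac{m+b^{\Lambda+1}}{b-1}.
\]
So the schedule ends, and taking $m=k-1$ gives the bound on $k$.

\emph{The digits.} In round $t$, a \emph{group} is either a pair that meets or a unit that has no meeting. Each group lies within one cell at every level. Let $D^t_0$ be the lowest position in the unit's group, modulo $b^3$. For $\ell\ge1$, let $D^t_\ell$ be the index of the unit's level-$\ell$ cell, modulo $b^3+1$. Property (i) is immediate. During a level-$\ell$ epoch, the level-$\ell$ cells are fixed and no unit leaves its cell, which gives (ii).

For (iii), members of a group clearly share all digits. Conversely, an interval of at most $b^{3(\ell+1)}$ positions meets at most $b^3+1$ level-$\ell$ cells, and their indices are successive. Since $2M\le b^{3(\Lambda+1)}$, the digit $D^t_\Lambda$ identifies the unit's level-$\Lambda$ cell. That cell and $D^t_{\Lambda-1}$ identify its cell at the next level, and so on down to level $1$. A level-$1$ cell has $b^3$ positions, and if $\Lambda=0$ the whole line has at most $b^3$. So $D^t_0$ then identifies the group.
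\end{proof}

\subsection{Proofs of Theorems \ref{thm:generic} and \ref{thm:sharp} and Proposition \ref{prop:narr}}

\emph{Lower bounds.} Recall that $1-\rho(p,R)=2\hat\delta$ and $1-r=2\delta$. For perfect $R$, Lemma \ref{lem:sep} and \eqref{eq:u} allow us to apply Lemma \ref{lem:lower} with $k=n-1$. Together with Proposition \ref{prop:generic}, this gives all the lower bounds in both theorems. They hold uniformly in $q$.

\emph{The dataset.} Let $\mu$ be a full-support distribution of $(U,Y)$, and let $0<d\le2\min\{\mu(1,0),\mu(0,1)\}$. Take a probability space made of $M$ hot and $M$ cold units, each with probability $d/(2M)$, and up to four \emph{resting} states. The resting states correspond to the values of $(U,Y)$ and carry the remaining probability, so that $(U,Y)$ has distribution $\mu$. Let $F$ be the indicator of the resting states. Use the schedule and digits of Lemma \ref{lem:code}. On resting states, set $D^t_0=2U+Y$ and $D^t_\ell=0$ for $\ell\ge1$.

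Introduce one covariate for $F$, and one for each pair $(\ell,\lceil t/b^\ell\rceil)$ with $0\le\ell\le\Lambda$ and $1\le t\le k$, recording the corresponding digit. For $1\le t\le k$, let $A_t$ consist of $F$ and the digits of round $t$. With $A_0=\{1\}$, $A_{k+1}=\{n\}$ and a suitable numbering, the list is consecutive. Let $R$ be the perfect DAG from Lemma \ref{lem:build}.

Conditioning on $X_{A_t}$ averages over the pairs that meet in round $t$ and leaves all other states alone. By Lemma \ref{lem:exchange},
\begin{equation}\label{eq:value}
\E[u_kY]=\mu(1,1)+\frac d2(1-c_M).
\end{equation}

If the covariates must be uniform and binary, write $F$ and each digit as a string of signs. Add an independent uniform sign $\xi$ to each of $A_1,\dots,A_k$, and multiply every other covariate by $\xi$. All covariates are now uniform. The information in $A_t$ is the same as before together with $\xi$, so each $u_t$ is unchanged. If fewer than $n$ variables have been used, add independent uniform covariates with no edges.

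To obtain full support, mix this distribution with weight $\epsilon$ on the one in which $(U,Y)$ has distribution $\mu$ and the covariates are independent and uniform. This preserves $\mu$ and any uniform marginals. By induction on $t$, the perturbed $u_t$ converges to $u_t$ on the original support as $\epsilon\to0$. By \eqref{eq:u}, $p_R(U=1,Y=1)$ converges to \eqref{eq:value}.

For the two theorems, $\mu$ has uniform marginals and $d=\delta$. Then $\hat\delta=1-2\E[u_kY]$ converges to $c_M\delta$. It remains to count variables. The definition of $\Lambda$ gives $b^\Lambda\le(2M)^{1/3}$.

\emph{Upper bounds in Theorem \ref{thm:generic}.} Take $b=4$, so that $k\le3M+2\cdot4^\Lambda-1$. A level-$0$ digit needs six signs and any other digit needs seven. Including $X_1$, $X_n$, $F$ and $\xi$, the number of variables is at most
\[
4+6k+7\sum_{\ell=1}^\Lambda\Big\lceil\frac k{4^\ell}\Big\rceil\le4+\frac{25}3k+7\Lambda\le25M+19\cdot4^\Lambda\le25M+24M^{1/3},
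\]
where we used $\Lambda\le4^\Lambda/4$. The largest $M$ for which this is at most $n$ is asymptotic to $n/25$. Since $c_M\le1/\sqrt{\pi M}$, this gives the constant $5/\sqrt\pi$.

The count is also at most $49M$. For $n\ge49$, take $M=\lfloor n/49\rfloor$, so that $c_M\le1/\sqrt{M+1}\le7/\sqrt n$. For $n<49$, the DAG whose only edge is $1\to n$ has $\hat\delta=\delta\le7\delta/\sqrt n$.

\emph{Upper bounds in Theorem \ref{thm:sharp}.} If $q>b^3$, each digit is a single covariate. The number of variables is at most
\[
3+\frac{b}{b-1}\,k+\Lambda\le\frac{2b}{b-2}\,M+O(M^{1/3}).
\]
We can thus take $M$ asymptotic to $(b-2)n/(2b)$, which gives the constant $\sqrt{2b/(\pi(b-2))}$. Since $\rho_{n,\infty}\ge\rho_{n,q}$, letting $b\to\infty$ gives the limit.

\emph{Proposition \ref{prop:narr}.} After relabeling the values of $Y$ if necessary, $d=2(\hat\mu(1,1)-\mu(1,1))\ge0$. Equality of marginals gives $d\le2\min\{\mu(1,0),\mu(0,1)\}\le1$. If $d=0$ or $n<49$, use the single edge $1\to n$, whose error is $d/2$. Otherwise, take $M=\lfloor n/49\rfloor$. Then \eqref{eq:value} differs from $\hat\mu(1,1)$ by $dc_M/2\le3.5/\sqrt n$, and a small enough $\epsilon$ completes the proof. \qed

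\subsection{Proof of Theorem \ref{thm:all}}

\emph{Lower bound.} Let $G(y)=y\kappa(y)$ and $G(0)=0$. On $[0,\gamma]$, $G(y)=-y\ln y$. By the definition of $\gamma$, on $[\gamma,1]$ it coincides with the tangent to that function at $\gamma$. So $G$ is concave, $G(y)\ge-y\ln y$, and $G(1)=\ln2$.

For $a\in(0,1)$, $e_+\in[0,a]$ and $e_-\in[0,1-a]$, we have
\begin{equation}\label{eq:G}
-e_+\ln a-e_-\ln(1-a)\le G(e_++e_-).
\end{equation}
Indeed, the left side minus the right is convex in $(e_+,e_-)$, so it suffices to check the four corners of the rectangle. At the origin both sides vanish. At the two adjacent corners, use $G(y)\ge-y\ln y$. At $(a,1-a)$, the left side is a binary entropy and is at most $\ln2$.

Fix any $p\in\D$ and any $R$. Let $E=\{X_1\ne X_n\}$ and $\nu=p(\cdot\mid E)$, and let $H(\nu)$ be the entropy of $\nu$. By Jensen's inequality,
\[
\ln\hat\delta\ge\sum_{x\in E}\nu(x)\ln\frac{p_R(x)}{\nu(x)}=H(\nu)-\sum_{i=1}^nK_i,\qquad K_i=-\E_\nu\ln p(X_i\mid X_{R(i)}).
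\]
Uniform marginals imply that $X_1$ is uniform under $\nu$, so $H(\nu)\ge\ln2=K_1$. For $i>1$ and each value $z$ of $X_{R(i)}$, apply \eqref{eq:G} with $a=p(X_i=1\mid z)$ and $e_\pm=p(E,X_i=\pm1\mid z)$. By concavity,
\[
\delta K_i\le\sum_zp(z)\,G(p(E\mid z))\le G(\delta).
\]
Thus $K_i\le\kappa(\delta)$ and $\hat\delta\ge e^{-(n-1)\kappa(\delta)}$. If $R$ passes, then $1-\rho(p,R)=2\hat\delta$, which gives the lower bound.

\emph{Upper bound.} Fix integers $0\le h<L$ and $m\ge1$ with $L(m+1)\le n-2$, and let $\alpha=h/L$. We define a distribution $\sigma$ of bits $v_g$, $y_{gl}$ and $e$, for $g\in\mathbb Z_L$ and $1\le l\le m$. With probability $1-\delta$, all bits are zero. With probability $\delta$, set $e=1$ and draw a uniform rotation $I$ of $\{1,\dots,h\}$ in $\mathbb Z_L$, together with an independent fair bit $\zeta$. In that case, set
\[
(v_g,y_{gl})=\begin{cases}(1,\zeta)&\text{if }g\in I,\\(0,1)&\text{if }g\notin I.\end{cases}
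\]
Let $S$ be the set of values of $(v,y)$ that occur with $e=1$. Then $|S|\le2L$.

Let $X_1$ be uniform and independent of the bits. Record each bit $w$ in a variable $(-1)^wX_1$, with $X_n$ recording $e$. Any remaining covariates are independent and uniform and have no edges. Make $X_1$ a parent of every recording variable. In addition, make $v_g$ a parent of each $y_{gl}$, and make all of $v$ and $y$ parents of $e$.

For any full-support distribution of the bits, both $p$ and $p_R$ are invariant under $x\mapsto-x$, so both have uniform marginals. Moreover, $\hat\delta$ is the probability of $e=1$ when the DAG without $X_1$ is fitted to the bits.

Under $\sigma$, the bit $y_{gl}$ is fair given $v_g=1$ (an event that arises only if $h>0$). Given $v_g=0$, it equals $1$ with probability
\[
\beta(\alpha)=\frac{\delta(1-\alpha)}{1-\delta\alpha}.
\]
The fitted probability of each element of $S$ is therefore at most
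\[
2^{-hm}\beta(\alpha)^{(L-h)m}=e^{-Lm\Gamma(\alpha)},\qquad\Gamma(\alpha)=\alpha\ln2-(1-\alpha)\ln\beta(\alpha).
\]

We now give the bits full support. Let $\sigma'$ draw from $\sigma(\cdot\mid e=1)$ with probability $\delta$, and otherwise draw $(v,y)$ uniformly and set $e=0$. Let $\sigma''$ draw $(v,y)$ uniformly and independently set $e=1$ with probability $\delta$. The mixture
\[
\sigma^\epsilon=(1-\epsilon-\epsilon^2)\sigma+\epsilon\sigma'+\epsilon^2\sigma''
\]
has full support and gives $e=1$ probability $\delta$, so it defines a dataset in $\D$ at which $R$ passes. For $(v,y)\notin S$, we have $\sigma^\epsilon(e=1\mid v,y)=O(\epsilon)$. For $(v,y)\in S$, the fitted probability of $(v,y)$ converges to its value under $\sigma$. Hence
\[
1-\bar\rho_n(r)\le4L\,e^{-Lm\Gamma(\alpha)}.
\]

If $\delta\le\gamma$, let $\alpha^*=0$, so that $\Gamma(\alpha^*)=\ln(1/\delta)=\kappa(\delta)$. Otherwise, let $\alpha^*=(\delta-\gamma)/(\delta(1-\gamma))\in(0,1)$. Then $\beta(\alpha^*)=\gamma$, and $-\ln\gamma=\ln2+1-\gamma$ gives
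\[
\Gamma(\alpha^*)=\ln2+(1-\alpha^*)(1-\gamma)=\ln2+\frac{\gamma(1-\delta)}\delta=\kappa(\delta).
\]
For large $n$, take $L=\lceil\sqrt n\rceil$, $h=\lfloor\alpha^*L\rfloor$ and $m=\lfloor(n-2)/L\rfloor-1$. Since $\Gamma$ is smooth on $[0,1)$, we have $\Gamma(\alpha)\ge\kappa(\delta)-O(1/L)$. Also $n-2-2L\le Lm\le n$. This gives the upper bound for large $n$, and increasing $C$ covers the remaining values. \qed

\end{document}
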